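\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newenvironment{Proof}{\noindent{\bf Proof\ }}{\hfill$\Box$\medskip}
\newcommand{\ind}{\mathop{\downarrow}\nolimits}
\newcommand{\nind}{\mathop{\not\downarrow}\nolimits}
\newcommand{\tp}{{\rm tp}}
\newcommand{\stp}{{\rm stp}}
\newcommand{\acl}{{\rm acl}}

\title{Coding Graphs in Superstable Theories with DOP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use dimensions of orthogonal regular types to code arbitrary graphs into models of any countable superstable theory with the dimensional order property. Consequently, for every uncountable $\kappa=\kappa^{<\kappa}$, every isomorphism relation on structures of size $\kappa$ reduces continuously to isomorphism of models of such a theory. This answers a question of Moreno.
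\end{abstract}

\section{Introduction}

We will show that models of a superstable theory with the dimensional order property (DOP) are as hard to classify as arbitrary structures of the same size.

Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. Structures with universe $\kappa$ in a countable language are coded by points of $2^\kappa$, where a basic open set is given by fixing an initial segment. We write $\cong_T$ for isomorphism of models of $T$ with universe $\kappa$, and $\le_c$ for continuous reducibility. For stationary $S\subseteq\kappa$ and $\eta,\xi\in2^\kappa$, put $\eta=^2_S\xi$ if $\{\beta\in S:\eta(\beta)\ne\xi(\beta)\}$ is non-stationary. If $S$ is the set of ordinals of cofinality $\mu$, we write $=^2_\mu$. Moreno asked whether $=^2_\omega$ is Borel reducible to the isomorphism relation of every superstable theory with DOP (\cite{moreno gap}, Question 1.8). We prove a stronger statement.

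\begin{Theorem}\label{main}
Let $T$ be a countable complete superstable theory with DOP and let $\kappa\ge2^{\aleph_0}$. To each graph $G$ on $\kappa$ we can assign $M_G\models T$ of cardinality $\kappa$ so that
$$G\cong G'\iff M_G\cong M_{G'}.$$
If $\kappa^{<\kappa}=\kappa$, the assignment can be made continuous.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $T$ be as above and let $\kappa^{<\kappa}=\kappa>\aleph_0$.

i) $\cong_{T_0}\ \le_c\ \cong_T$ for every countable theory $T_0$.

ii) $=^2_S\ \le_c\ \cong_T$ for every stationary $S\subseteq\kappa$. In particular, $=^2_\omega\ \le_c\ \cong_T$.
\end{Corollary}

Friedman, Hyttinen and Kulikov \cite{fhk} began the comparison of these relations with Shelah's dividing lines. They reduced $=^2_\lambda$ to $\cong_T$ for such $T$ when $\kappa=\lambda^+=2^\lambda$ and $\lambda^{<\lambda}=\lambda\ge2^{\aleph_0}$. The reductions between theories obtained in ZFC since then restrict both $\kappa$ and the theory $T_0$ being reduced. Moreno reduced classifiable theories to non-classifiable ones when $\kappa=\lambda^+=2^\lambda$ and $2^{\mathfrak c}\le\lambda=\lambda^{\omega_1}$ \cite{moreno gap}, and to theories with a strong form of DOP when $\kappa$ is inaccessible \cite{moreno sdop}. For inaccessible $\kappa$, Feldman and Moreno \cite{fm} reduced theories with fewer than $\kappa$ models of size $\kappa$ to all unstable and all superstable non-classifiable theories. Assuming $V=L$, the conclusion of Corollary \ref{cor} was known for successors of uncountable regular cardinals \cite{hkm}.

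Our starting point is Marker's construction of rigid differentially closed fields \cite{marker}. He labels parameters by the dimensions of pairwise orthogonal strongly minimal sets attached to them. He then computes these dimensions for {\em all} parameters in the resulting field, so that every isomorphism must respect the labels. We do this with the regular types provided by DOP. Each edge $ij$ of a bipartite graph gets a regular type $p_{ij}$ of uncountable dimension, and we check that at most two other non-orthogonality classes have uncountable dimension.

An isomorphism of models then matches edges with edges, but there is no reason for it to respect vertices. For example, in a differentially closed field one can take independent generics $a_i,b_j$ and attach to the edge $ij$ the Manin kernel with parameter $a_i+b_j$. For any forest these parameters are again independent generics, so their type does not tell us which edges meet. The new ingredient is a way to recover the vertices once each has been replaced by $\aleph_1$ copies.

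\medskip\noindent{\bf Remarks}
\begin{itemize}
\item Coding a relation by dimensions is Shelah's original use of DOP (\cite{shelah}, X.2). He used it to count models, which does not require recovering the relation from the isomorphism type. For differentially closed fields, where more is definable, an explicit coding of graphs is given in \cite{mm}.
\item Laskowski and Shelah \cite{ls} proved that $\omega$-stable theories with eni-DOP are Borel complete. We take from them the idea of viewing an isomorphism as a bijection between edges. Their results for uncountable models concern $L_{\infty,\omega}$-equivalence rather than isomorphism.
\end{itemize}

In \S2 we collect the stability theory we need and put DOP in a convenient form. In \S3 we build the models, first recovering the edges and then the vertices.

\section{Preliminaries}

Fix a countable complete superstable theory $T$ with DOP. We work in a monster model of $T^{\rm eq}$, and $a,b,c,d,e$ denote finite tuples. We write $A\ind_CB$ for forking independence. If $q$ is stationary, $q|A$ is its non-forking extension to $A$, and $q\perp A$ means that $q$ is orthogonal to every strong type over $A$.

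An {\em a-model} is a model realizing every strong type over each of its finite subsets. The type $\tp(c/A)$ is {\em a-isolated} if it is implied by $\stp(c/A_0)$ for some finite $A_0\subseteq A$. In that case $c\ind_{A_0}A$. An {\em a-construction} over $A$ is a sequence in which each term has a-isolated type over $A$ and the earlier terms. We write $M[A]$ for an a-prime model over $M\cup A$. The next two facts are standard; see \cite{shelah} IV, V and X, or \cite{baldwin}.

\begin{Fact}\label{aprime}
i) Over any set $A$ there is an a-prime model, unique up to isomorphism over $A$. It has size at most $|A|+2^{\aleph_0}$, its finite tuples have a-isolated types over $A$, and it contains no uncountable set of indiscernibles over $A$. An a-model containing $A$ is a-prime over $A$ if and only if it is a-constructible over $A$. The union of a chain of a-models is an a-model.

ii) If $M$ is an a-model and $A\ind_MB$, then $M[A]\ind_MB$, and every a-construction over $MA$ is an a-construction over $MAB$.

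iii) If $M$ is an a-model, then $M[a]$ is a-prime over $M$ together with a finite independent set of realizations of regular types over $M$, and $\tp(a/M)$ is domination equivalent to the product of these types.
\end{Fact}

\begin{Fact}\label{regular}
i) Non-orthogonality is an equivalence relation on regular types, and equivalent types are orthogonal to the same types. A type of weight one is non-orthogonal to exactly one class.

ii) A regular type non-orthogonal to an a-model $M$ is non-orthogonal to a regular type over $M$.

iii) If $q$ is a stationary regular type over a finite subset of an a-model $M$, then $\dim(q,M)$ depends only on the class of $q$. If $N\supseteq M$ is an a-model, then $\dim(q,N)=\dim(q,M)+\dim(q|M,N)$.

iv) If $q$ is a stationary type over $C$, $q\perp A$ and $C\ind_AD$, then $q\perp AD$.
\end{Fact}

We use weight one in the following form. If $\stp(a/e)$ has weight one, $e\subseteq D$ and $a\ind_eD$, then $a$ forks over $D$ with at most one member of any family that is independent over $D$.

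Suppose $(v_x:x\in X)$ is independent over a base $B$. For $S\subseteq X$ let $v_S=\{v_x:x\in S\}$. We say that the family is {\em free from} $A$ if $v_X\ind_BA$. For any $d$, superstability gives a finite $S$ with $d\ind_{BAv_S}v_X$. Thus:
\begin{quote}
$(*)$ If $(v_x:x\in X)$ is free from $A$, then for each $d$ there is a finite $S\subseteq X$ such that $(v_x:x\in X\setminus S)$ is free from $Adv_S$.
\end{quote}

Call a non-orthogonality class {\em large} in an a-model $M$ if it contains a stationary regular type over a finite subset of $M$ whose dimension in $M$ is uncountable. The following lemma plays the role of Marker's bound on dimensions.

\begin{Lemma}\label{dim}
Let $W$ be a set of finite tuples independent over $B$, and let $M$ be a-prime over $B\cup W$. Suppose the class of $q$ is large in $M$ and $q\perp\stp(w/B)$ for all $w\in W$. Then $B$ is infinite. If $B$ is an a-model, then the class of $q$ is large in $B$.
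\end{Lemma}
\begin{Proof}
We may assume $q$ is a stationary type over some $d$ in $M$. Choose a finite $W_0$ such that $W\setminus W_0$ is free from $dW_0$. Then $M$ contains no uncountable Morley sequence in $q|BdW_0$. Indeed, $q\perp\stp(W\setminus W_0/BdW_0)$, so such a sequence would be a Morley sequence over $BWd$, contrary to Fact \ref{aprime} i).

Let $Z\subseteq M$ be an uncountable Morley sequence in $q$. By $(*)$, for any finite $B_0$ a cofinite part of $Z$ is a Morley sequence over $B_0dW_0$. So $B$ is infinite.

Suppose $B$ is an a-model, and choose a finite $B_0\subseteq B$ with $dW_0\ind_{B_0}B$. If $q\perp B$, then $q\perp\stp(B/B_0dW_0)$, so a cofinite part of $Z$ is a Morley sequence over $BdW_0$. This is impossible. By Fact \ref{regular} ii) and iii), we could therefore have chosen $q$ with $d$ in $B$, and $W_0=\emptyset$. Then $\dim(q|B,M)\le\aleph_0$, and so $\dim(q,B)$ is uncountable.
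\end{Proof}

That $T$ has DOP means there are a-models $M_0\subseteq M_1,M_2$ with $M_1\ind_{M_0}M_2$, an a-prime model $M_3$ over $M_1M_2$, and a non-algebraic type $p$ over $M_3$ with $p\perp M_1$ and $p\perp M_2$. We need a version involving only finite tuples. The reduction to weight one is well known, and iii) below is a form of V-domination as in \cite{hm}. We include proofs.

\begin{Proposition}\label{witness}
There are $e,a,b,c$, with $eab\subseteq c$, and a stationary regular type $p$ over $c$ such that:

i) $a\ind_eb$, and $\stp(a/e)$ and $\stp(b/e)$ have weight one;

ii) $p\perp ea$ and $p\perp eb$;

iii) if $e\subseteq D_0$, $ab\ind_eD_0$, $D_0a\subseteq D_1$, $D_0b\subseteq D_2$ and $D_1\ind_{D_0}D_2$, then every realization of $\stp(c/eab)$ is independent from $D_1D_2$ over $eab$.
\end{Proposition}
\begin{Proof}
Start with $(M_0,M_1,M_2,M_3,p)$ as above. By Fact \ref{aprime} iii) we may assume $p$ is regular. It is the non-forking extension of a stationary type over a finite tuple from $M_3$, and this tuple is a-isolated over a finite part of $M_1M_2$. So after shrinking we may assume
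$$M_1=M_0[a_1,\dots,a_n],\qquad M_2=M_0[b_1,\dots,b_m],$$
where the $a_i$ and $b_j$ are independent realizations of regular types over $M_0$. Necessarily $n,m\ge1$. Choose such a configuration with $n+m$ least.

Suppose $n>1$. By Fact \ref{aprime} i) and ii), we may write $M_1=N_1[a_n]$ with $N_1=M_0[a_1,\dots,a_{n-1}]$. Let $N_2=N_1[M_2]$. By the same facts $N_2$ is a-prime over $N_1b_1\dots b_m$, $M_1\ind_{N_1}N_2$, and an a-prime model over $M_1N_2$ is a-prime over $M_1M_2$. So we may take that model to be $M_3$. If $p\perp N_2$, then $(N_1,M_1,N_2,M_3,p)$ is a configuration of size $1+m$. Otherwise $p$ is non-orthogonal to a regular type $p'$ over $N_2$, and $(M_0,N_1,M_2,N_2,p')$ is a configuration of size $n-1+m$. Both contradict minimality. Hence $n=1$, and similarly $m=1$.

Choose $c_0$ in $M_3$ over which $p$ is based and stationary. Choose $a$ in $M_1$ containing $a_1$, and $b$ in $M_2$ containing $b_1$, with $\stp(c_0/ab)\vdash\tp(c_0/M_1M_2)$. Choose $e$ in $M_0$ with $ab\ind_eM_0$. Let $c=eabc_0$, and replace $p$ by its restriction to $c$. Since $a_1$ dominates $a$ and $b_1$ dominates $b$ over $M_0$, i) holds, and ii) is clear.

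In iii) we may assume, by superstability and finite character, that the $D_k$ are finite. Every realization of $\stp(c/eab)$ is independent from $M_1M_2$ over $eab$. So it suffices to move $D_1D_2$ into $M_1M_2$ by an automorphism fixing $\acl(eab)$. We do this in three steps, using stationarity of strong types each time.

First realize $\stp(D_0/e)$ in $M_0$. This realization and $D_0$ are both independent from $ab$ over $e$, so we may assume $D_0\subseteq M_0$. Next realize $\stp(D_1/D_0a)$ in $M_1$. As $b\ind_eM_1$, this realization and $D_1$ are both independent from $b$ over $D_0a$, so we may assume $D_1\subseteq M_1$. Finally choose a finite $D^+$ with $D_0\subseteq D^+\subseteq M_0$ and $D_1\ind_{D^+}M_0$. Then $D_1\ind_{D^+}M_2$. Let $D_2'\subseteq M_2$ realize the non-forking extension of $\stp(D_2/D_0b)$ to $D^+b$. Then $D_2'\ind_{D_0b}D_1$, so $D_2'$ and $D_2$ have the same type over $\acl(D_1b)$.
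\end{Proof}

Fix $(e,a,b,c,p)$ as in the proposition. A {\em witness} is an image of $(e,a,b,c,p)$ or of $(e,b,a,c,p)$ under an automorphism. Every witness satisfies i)--iii).

\begin{Lemma}\label{compare}
Let $(e,a,b,c,p)$ and $(e',a',b',c',p')$ be any two witnesses.

i) If $eb\subseteq D$ and $a\ind_eD$, then $c\ind_{eb}D$ and $p\perp D$.

ii) If $ebe'b'\subseteq D$, $a\ind_eDa'$ and $a'\ind_{e'}D$, then $p\perp p'$.
\end{Lemma}
\begin{Proof}
i) Proposition \ref{witness} iii), applied to $e$, $ea$ and $D$, gives $c\ind_{eab}D$. Since $a\ind_{eb}D$, we get $c\ind_{eb}D$. Now use $p\perp eb$ and Fact \ref{regular} iv).

ii) By i), $c\ind_{eb}Da'$. Hence $a'\ind_Dc$, and so $a'\ind_{e'}Dc$. By i) for the second witness, $p'\perp Dc$. In particular $p'\perp p$.
\end{Proof}

\section{Constructing the models}

Let $\kappa\ge2^{\aleph_0}$. Let $I$ and $J$ be disjoint sets of size $\kappa$, and let $V=I\cup J$. We regard each $E\subseteq I\times J$ as a bipartite graph on $V$, and write its edges as unordered pairs $xy$.

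\subsection*{Warm up: recovering the edges}

We first choose tuples $v_x$ for $x\in V$, and $c_{ij}$ for $i\in I$ and $j\in J$, such that:
\begin{enumerate}
\item $v_iv_jc_{ij}$ has the same type as $abc$ over $\acl(e)$;
\item $(v_x:x\in V)$ is independent over $e$, and each $c_{ij}$ is independent over $ev_iv_j$ from $v_V$ together with all the other $c_{kl}$;
\item any permutation of $I$, together with any permutation of $J$, induces a map on these tuples that is elementary over $e$.
\end{enumerate}
Conditions 1 and 2 are arranged by taking non-forking extensions. Given 1, condition 2 says that certain local ranks do not drop, so it is expressed by a set of formulas. Order $I$ and $J$. By the product Ramsey theorem and compactness, we can keep 1 and 2 while making the sequence of rows indiscernible over $ev_J$ and the sequence of columns indiscernible over $ev_I$. By stability both are indiscernible sets, and this gives 3.

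Let $p_{ij}$ be the conjugate of $p$ over $c_{ij}$. For $X\subseteq V$, let $C(X)$ consist of $e$, $v_X$ and all $c_{ij}$ with $i,j\in X$. Condition 2 and the forking calculus give
$$C(X)\ind_{C(X\cap X')}C(X')\quad\hbox{for all }X,X'\subseteq V.$$
Apply Proposition \ref{witness} iii) to $C(V\setminus\{i,j\})$, $C(V\setminus\{j\})$ and $C(V\setminus\{i\})$. It shows that $\stp(c_{ij}/ev_iv_j)$ implies the type of $c_{ij}$ over $ev_V$ and all the other $c_{kl}$. Thus $C(V)$ is a-constructible over $ev_V$. Let $M_*$ be a-prime over $C(V)$. Then $M_*$ is also a-prime over $ev_V$, and by uniqueness each map in 3 extends to an automorphism of $M_*$.

Given $E\subseteq I\times J$, let $Y_E$ be a set independent over $M_*$ that consists of $\aleph_1$ realizations of $p_{ij}|M_*$ for each $ij\in E$. Put
$$M(E)=M_*[Y_E].$$
This model has cardinality $\kappa$. If permutations of $I$ and $J$ carry $E$ to $E'$, then $M(E)\cong M(E')$, by stationarity and the uniqueness of a-prime models.

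\begin{Proposition}\label{edges}
The types $p_{ij}$ are pairwise orthogonal. With at most two exceptions, the classes that are large in $M(E)$ are exactly those of the $p_{ij}$ with $ij\in E$.
\end{Proposition}
\begin{Proof}
If $i\ne k$, then $v_i\ind_ev_jc_{kl}$, so $p_{ij}\perp p_{kl}$ by Lemma \ref{compare} i). The case $j\ne l$ is symmetric. For $ij\in E$ the class of $p_{ij}$ is clearly large. By Lemma \ref{dim}, any other large class is large in $M_*$. By Lemma \ref{dim} again, now with $B=e$ and $W=v_V$, that class is non-orthogonal to $\stp(a/e)$ or to $\stp(b/e)$. These types have weight one, so there are at most two such classes.
\end{Proof}

\subsection*{Recovering the vertices}

Fix a countable $U\subseteq V$ that meets both $I$ and $J$ in infinite sets. Call $E$ {\em anchored} if it contains every pair in $I\times J$ with an endpoint in $U$. Our aim is the following.

\begin{Proposition}\label{vertices}
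Suppose $E$ and $E'$ are anchored and $M(E)\cong M(E')$. Then there are a countable $N_0$, with $U\subseteq N_0\subseteq V$, and a permutation $\varphi$ of $V\setminus N_0$ with the following property. If $Y\subseteq V\setminus N_0$ is countable, then for all but countably many $z$,
$$yz\in E\iff\varphi(y)\varphi(z)\in E'\qquad\hbox{for all but finitely many }y\in Y.$$
\end{Proposition}

Extend the isomorphism to an automorphism $\sigma$ of the monster model, and put $e_1=\sigma(e)$ and $u_x=\sigma(v_x)$. Since $\sigma$ preserves large classes, Proposition \ref{edges} gives finite sets $F,F'$ and a bijection $\pi:E\setminus F\to E'\setminus F'$ with
$$\sigma(p_{xy})\not\perp p_{\pi(xy)}.$$
We now have two families of tuples of weight one: $(u_x)$, independent over $e_1$, and $(v_x)$, independent over $e$. Freeness for each family refers to its own base. The situation is symmetric under exchanging $(u,e_1,E,\pi)$ with $(v,e,E',\pi^{-1})$.

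For $N\subseteq V$ let $A_N=ee_1u_Nv_N$. Call a countable $N$ {\em closed} if:
\begin{itemize}
\item $N$ contains $U$ and the endpoints of all edges in $F\cup F'$;
\item $\pi$ and $\pi^{-1}$ send edges with both endpoints in $N$ to edges with both endpoints in $N$;
\item $(u_x:x\notin N)$ and $(v_x:x\notin N)$ are each free from $A_N$.
\end{itemize}
For each finite tuple $d$ there is a finite $S$ with $d\ind_{ev_S}v_V$ and $d\ind_{e_1u_S}u_V$. So, closing off in $\omega$ steps, every countable set is contained in a closed set. In the same way we can also close under finitely many given functions.

\begin{Lemma}\label{star}
Let $N$ be closed and $z\notin N$. There is a unique $z'\notin N$ with $u_z\nind_{A_N}v_{z'}$. For all but finitely many $y\in N$ with $yz\in E$, we have $\pi(yz)=y'z'$ for some $y'\in N$.
\end{Lemma}
\begin{Proof}
Uniqueness holds because $u_z$ has weight one and $u_z\ind_{e_1}A_N$.

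Let $y\in N$ and $yz\in E$. The edge $\pi(yz)$ does not lie inside $N$. Suppose $\pi(yz)=y'w$ with $y'\in N$ and $w\notin N$. If $u_z\ind_{A_N}v_w$, then Lemma \ref{compare} ii), with $D=A_N$, gives $\sigma(p_{yz})\perp p_{y'w}$. This is false, so $u_z\nind_{A_N}v_w$.

Because $E$ is anchored, $z$ has infinitely many neighbors in $N$. It therefore remains only to show that there are finitely many $y\in N$ for which both endpoints of $\pi(yz)$ lie outside $N$.

By $(*)$, choose a finite $S\subseteq V\setminus N$ such that $(v_x:x\notin N\cup S)$ is free from $A_Nu_zv_S$. Let $D_0=ee_1u_zv_S$. This set is finite, so $u_y\ind_{e_1}D_0$ for all but finitely many $y$. Also, only finitely many edges lie inside $S$. Discard the finitely many $y$ that are exceptional for either reason.

Suppose that for a remaining $y\in N$ we have $\pi(yz)=ww'$ with $w,w'\notin N$. Without loss of generality $w\notin S$. Let $D=D_0v_{w'}$. By the choice of $S$ we have $v_w\ind_eD$ and $v_wv_{w'}\ind_{D_0}u_y$. Hence $u_y\ind_{e_1}Dv_w$. As $D$ contains $e_1u_z$ and $ev_{w'}$, Lemma \ref{compare} ii) gives $\sigma(p_{yz})\perp p_{ww'}$, a contradiction.
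\end{Proof}

Fix a closed set $N_0$. For $z\notin N_0$, let $\varphi(z)$ be the unique $z'\notin N_0$ with $u_z\nind_{A_{N_0}}v_{z'}$. By Lemma \ref{star} and its symmetric version, $\varphi$ is a permutation of $V\setminus N_0$.

\begin{Lemma}\label{linear}
Let $N\supseteq N_0$ be closed, with $\varphi(N\setminus N_0)=N\setminus N_0$, and let $z\notin N$. Then $\pi(yz)=\varphi(y)\varphi(z)$ for all but finitely many $y\in N\setminus N_0$ with $yz\in E$.
\end{Lemma}
\begin{Proof}
We have $\varphi(z)\notin N$. Since $u_z\ind_{A_{N_0}}A_N$, transitivity shows that $u_z$ still forks with $v_{\varphi(z)}$ over $A_N$. By Lemma \ref{star}, after discarding finitely many $y$ we may write
$$\pi(yz)=y'\varphi(z),\qquad y'\in N.$$
The map $y\mapsto y'$ is injective. By the symmetric version of Lemma \ref{star} for $N_0$, all but finitely many edges of $E'$ from $\varphi(z)$ to $N_0$ are images of edges with an endpoint in $N_0$. The edge $yz$ has no such endpoint. So, discarding finitely many more $y$, we may assume $y'\notin N_0$.

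Let $D=A_{N_0}u_zv_{\varphi(z)}$. By $(*)$ there is a finite $S$ such that $(u_x:x\notin N_0\cup S)$ and $(v_x:x\notin N_0\cup S)$ are each free from $D$. Discard the finitely many $y$ for which $y$, $y'$ or $\varphi(y)$ is in $S$.

For each remaining $y$ we have $u_y\ind_{e_1}D$ and $v_{y'}\ind_eD$. Since $\sigma(p_{yz})\not\perp p_{y'\varphi(z)}$, Lemma \ref{compare} ii) gives $u_y\nind_Dv_{y'}$. Also $u_y\nind_Dv_{\varphi(y)}$, because $u_y$ forks with $v_{\varphi(y)}$ over $A_{N_0}$ and $u_y\ind_{A_{N_0}}D$. As $u_y$ has weight one, $y'=\varphi(y)$.
\end{Proof}

Proposition \ref{vertices} follows. Given $Y$, choose $N\supseteq Y$ as in Lemma \ref{linear}. For $z\notin N$, the lemma gives one implication and its symmetric version gives the other.

\subsection*{Coding graphs}

We now prove Theorem \ref{main}. Given a graph $G$ on $\kappa$, form $G^*$ by adding three new vertices, each joined to all other vertices. The vertices of $G^*$ that are joined to all others can be permuted freely, so deleting any three of them leaves a copy of $G$. Thus $G^*$ determines $G$ up to isomorphism.

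Let $L$ be the vertex set of $G^*$, and let $R$ be the set of two-element subsets of $L$. Let $H_G$ be the bipartite graph on $L\sqcup R$ in which $s\in L$ is joined to $t\in R$ when $t$ is an edge of $G^*$ and $s\in t$. Let $H_G^\circ$ be the subgraph of non-isolated vertices. We use two properties.
\begin{itemize}
\item $H_G^\circ$ determines $G$ up to isomorphism. It is the incidence graph of $G^*$, and the edges of $G^*$ are its vertices of degree two.
\item Each vertex of $H_G^\circ$ is the unique common neighbor of two others.
\end{itemize}

Identify $I\setminus U$ with $L\times\omega_1$ and $J\setminus U$ with $R\times\omega_1$. The {\em block} of $s\in L\sqcup R$ is $[s]=\{s\}\times\omega_1$. Let $E_G$ consist of all pairs in $I\times J$ with an endpoint in $U$, together with all pairs in $[s]\times[t]$ for $st\in H_G$. Put
$$M_G=M(E_G).$$
An isomorphism $G\cong G'$ induces permutations of $I$ and $J$ carrying $E_G$ to $E_{G'}$, so $M_G\cong M_{G'}$.

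Conversely, suppose $M_G\cong M_{G'}$, and take $N_0$ and $\varphi$ from Proposition \ref{vertices}. Write $=^*$ for equality modulo countable sets; we ignore $N_0$ when applying $\varphi$ to a set. For countable $Y\subseteq V\setminus N_0$, let $\Gamma(Y)$ be the set of $z\notin U$ having infinitely many $E_G$-neighbors in $Y$. Define $\Gamma'(Y)$ in the same way from $E_{G'}$. These sets are unions of blocks of vertices of $H_G^\circ$ and $H_{G'}^\circ$, respectively. Proposition \ref{vertices} gives
\begin{equation}\label{nbhd}
\varphi(\Gamma(Y))=^*\Gamma'(\varphi(Y)).
\end{equation}

Let $s\in H_G^\circ$ be the unique common neighbor of $t_1$ and $t_2$, and choose countably infinite sets $Y_k\subseteq[t_k]\setminus N_0$. Then $[s]=\Gamma(Y_1)\cap\Gamma(Y_2)$. By (\ref{nbhd}), $\varphi([s])$ is, modulo a countable set, a union of blocks of vertices of $H_{G'}^\circ$. The corresponding statement holds for $\varphi^{-1}$. Since blocks are uncountable and disjoint, each of these unions consists of a single block. So there is a bijection $f:H_G^\circ\to H_{G'}^\circ$ with $\varphi([s])=^*[f(s)]$.

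Given $s$, choose a countably infinite $Y\subseteq[s]\setminus N_0$ with $\varphi(Y)\subseteq[f(s)]$. Then $t$ is adjacent to $s$ if and only if $[t]\subseteq\Gamma(Y)$. By (\ref{nbhd}) this holds if and only if $[f(t)]\subseteq\Gamma'(\varphi(Y))$, that is, if and only if $f(t)$ is adjacent to $f(s)$. Hence $H_G^\circ\cong H_{G'}^\circ$, and $G\cong G'$.

\medskip
It remains to check continuity when $\kappa^{<\kappa}=\kappa$. Enumerate $I\times J$ as $(t_\alpha:\alpha<\kappa)$. Whether $t_\alpha\in E_G$ depends on at most one pair of vertices of $G$. So it suffices to produce a copy of $M(E)$ on $\kappa$ continuously from $E$.

Build a chain of a-models with $M^0=M_*$, taking unions at limits. If $t_\alpha\notin E$, let $M^{\alpha+1}=M^\alpha$. If $t_\alpha\in E$, let $M^{\alpha+1}=M^\alpha[Y_\alpha]$, where $Y_\alpha$ is a Morley sequence of length $\omega_1$ in $p_{t_\alpha}|M^\alpha$. Make all choices by a fixed choice function, so that $M^\alpha$ depends only on $E\cap\{t_\beta:\beta<\alpha\}$. The set $\bigcup Y_\alpha$ is independent over $M_*$. By Fact \ref{aprime} ii), the a-construction of $M^{\alpha+1}$ over $M^\alpha Y_\alpha$ remains one when the later $Y_\beta$ are added to the base. So $\bigcup M^\alpha$ is a-prime over $M_*\cup\bigcup Y_\alpha$, and is a copy of $M(E)$.

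Choose surjections $f_\alpha$ from $\kappa$ onto the home sort of $M^\alpha$, with $f_\alpha$ depending only on $M^\alpha$. List the elements $f_\alpha(\beta)$ along a fixed enumeration of $\kappa\times\kappa$ of length $\kappa$, and delete repetitions. Since $\kappa$ is regular, each proper initial segment of the resulting list is determined by a bounded part of $E$. This completes the proof of Theorem \ref{main}.\hfill$\Box$

\medskip
We turn to Corollary \ref{cor}. The usual coding of structures in a countable language by graphs (\cite{hodges}, 5.5) is continuous, so i) is immediate. For ii), it is enough to reduce $=^2_S$ to isomorphism of structures of some kind. We use an inverse limit, a device that goes back to Shelah; compare \cite{lus}.

\begin{Lemma}
If $\kappa^{<\kappa}=\kappa>\aleph_0$ and $S\subseteq\kappa$ is stationary, then $=^2_S$ reduces continuously to isomorphism of structures on $\kappa$ in a finite language.
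\end{Lemma}
\begin{Proof}
For $\alpha\le\kappa$, let $B_\alpha$ be the set of pairs $(g,h)\in\kappa^\alpha\times2^\alpha$ such that $h(\beta)=0$ whenever $0<\beta<\alpha$, $\beta\in S$ and $g[\beta]\subseteq\beta$. The closure points of a function form a club, and every club contains the non-zero closure points of some function. So $\eta=^2_S\xi$ if and only if $(g,\eta+\xi)\in B_\kappa$ for some $g$, where addition is modulo 2.

For $\alpha<\kappa$, let $K_\alpha$ be the $\mathbb F_2$-vector space with basis $B_\alpha$. It has size at most $\kappa$. Restriction extends to linear maps $K_\alpha\to K_\gamma$ for $\gamma<\alpha$, and $(g,h)\mapsto h(\beta)$ extends to a linear map $\ell_\beta:K_{\beta+1}\to\mathbb F_2$.

The structure $A_\eta$ consists of two copies of the disjoint union of the $K_\alpha$. The first copy carries a fixed well-ordering. A ternary relation records the translation action of each $K_\alpha$ in the first copy on $K_\alpha$ in the second. The second copy carries the restriction maps, as one binary relation, and the predicate
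$$\bigcup_{\beta<\kappa}\{k\in K_{\beta+1}:\ell_\beta(k)=\eta(\beta)\}.$$
The map $\eta\mapsto A_\eta$ is continuous.

An isomorphism $A_\eta\to A_\xi$ fixes the first copy pointwise. So isomorphisms are exactly the translations of the second copy by sequences $(k_\alpha)$ that cohere under restriction and satisfy $\ell_\beta(k_{\beta+1})=\eta(\beta)+\xi(\beta)$ for all $\beta$. If $(g,\eta+\xi)\in B_\kappa$, its restrictions form such a sequence.

Conversely, let $(k_\alpha)$ be such a sequence. The size of the support of $k_\alpha$ is non-decreasing in $\alpha$, and so is eventually constant. From that point on, restriction is a bijection between supports. Thus there are finitely many $(g_r,h_r)\in B_\kappa$ with $k_\alpha=\sum_r(g_r,h_r)|\alpha$ for all $\alpha$. Then $\eta+\xi=\sum_rh_r$, so $\eta=^2_S\xi$.
\end{Proof}

\section{Remarks and Questions}

By Corollary \ref{cor}, all countable superstable theories with DOP have continuously bireducible isomorphism relations at each uncountable $\kappa=\kappa^{<\kappa}$. This includes inaccessible $\kappa$, and also $\kappa=\aleph_1$ under CH.

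The hypothesis $\kappa\ge2^{\aleph_0}$ was used only to bound the size of a-prime models. If $T$ is $\omega$-stable, the a-prime model over $A$ has size $|A|+\aleph_0$. In that case the first assertion of Theorem \ref{main} holds for every uncountable $\kappa$.

Our argument covers only one of the ways in which a theory can fail to be classifiable.

\medskip\noindent{\bf Question} 1) Does Theorem \ref{main} hold for superstable theories with OTOP?

If such a theory has NDOP, its a-models are determined by tree decompositions. The edges would then have to be marked by omitting types, and we do not know an analogue of Proposition \ref{edges} in that setting.

\medskip\noindent{\bf Question} 2) Is it provable in ZFC that Theorem \ref{main} holds for every unsuperstable theory?

\end{document}
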